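\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\row}{\mathsf{Row}}
\newcommand{\popdown}{\mathsf{Pop}^{\downarrow}}
\newcommand{\popup}{\mathsf{Pop}^{\uparrow}}

\title{Semidistrim Lattices without Dismantling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant and Williams proved that the edge labels of a semidistrim lattice put its elements in bijection with the independent sets of its Galois graph. We determine exactly when this holds. If a pairing of the irreducible elements of a lattice gives every cover relation a label, then the downward and upward label sets yield such bijections if and only if no element has three distinct lower covers $c,c',c''$ with $c\wedge c'\leq c''$. Neither dismantlability nor uniqueness of the pairing is needed. The resulting \emph{weakly semidistrim} lattices properly include the semidistrim lattices, are crosscut simplicial, and are closed under intervals, quotients, and subdirect products.

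Rowmotion and its connections with pop-stack sorting extend to this class. We show that a weakly semidistrim lattice is completely uniquely paired if and only if it is uniquely paired. This proves the conjecture of Defant and Williams that semidistrim lattices are completely uniquely paired.
\end{abstract}
\maketitle

\section{Introduction}

Every lattice we consider is finite. Barnard \cite{Bar} showed that the elements of a semidistributive lattice are encoded by a flag simplicial complex, and Thomas and Williams \cite{TW} obtained a parallel result for trim lattices. Defant and Williams \cite{DW} unified the two theories by introducing \emph{semidistrim} lattices. Their main theorems state that:
\begin{itemize}
\item the downward and upward label sets give two bijections from a semidistrim lattice to the independent sets of its Galois graph \cite[Theorem~6.4]{DW};
\item products and intervals of semidistrim lattices are semidistrim \cite[Theorems~7.3 and~7.8]{DW};
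\item semidistrim lattices are crosscut simplicial \cite[Theorem~8.1]{DW}.
\end{itemize}
(Numbers of results in \cite{DW} refer to its first arXiv version.)

A semidistrim lattice must meet three requirements. It must have a unique pairing, it must admit a recursive dismantling compatible with that pairing, and all of its downward and upward label sets must be independent. The proofs in \cite{DW} are inductions along the dismantling. We show that the first two requirements can be replaced by the mere existence of labels, and the third by a condition on triples of lower covers. The class that results is the largest one for which the first theorem above holds.

\subsection{Weakly semidistrim lattices}
Suppose that $\kappa$ assigns to each join-irreducible element $j$ of a lattice $L$ an element $\kappa(j)\not\geq j$. We call $L$ \emph{weakly semidistrim} if $\kappa$ can be chosen so that:
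\begin{itemize}
\item for every cover relation $y\lessdot x$, some $j$ satisfies $j\leq x$ and $y\leq\kappa(j)$;
\item no element has three distinct lower covers $c,c',c''$ with $c\wedge c'\leq c''$.
\end{itemize}
In Section~\ref{sec:weak}, we prove that $\kappa$ is then a pairing determined by $L$, that labels are unique, and that the downward and upward label sets give bijections from $L$ to the independent sets of the Galois graph. Our main result, Theorem~\ref{thm:main}, includes the converse. For a pairing that labels every cover relation, these bijections exist if and only if the condition on triples holds, and this happens if and only if $L$ is crosscut simplicial. Its closest precedents, apart from \cite{DW}, are Barnard's theorem that a join-semidistributive lattice is semidistributive exactly when it is crosscut simplicial \cite{Bar}, and the theorem of Thomas and Williams that an extremal lattice is trim exactly when it is overlapping \cite{TW}.

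Section~\ref{sec:closure} shows that the class is closed under intervals, quotients, and subdirect products. Section~\ref{sec:intrinsic} describes it without reference to $\kappa$. Membership can be tested on the intervals generated by at most three covers. The class is also maximal among lattices with arbitrary edge labelings. If labels do not repeat along chains, and if on each interval the downward and upward label sets enumerate the same simplicial complex, then the lattice is weakly semidistrim.

In Section~\ref{sec:compare}, we locate the semidistrim lattices inside the new class and deduce that they too are closed under subdirect products. Examples show that a weakly semidistrim lattice can have no prime pair, and that it can have more than one pairing.

\subsection{Rowmotion and pop-stack sorting}
The two bijections define rowmotion on every weakly semidistrim lattice. (Echelonmotion \cite{Ech} is defined on all lattices, but it depends on a linear extension unless the lattice is semidistributive.) In Section~\ref{sec:row}, we extend the results of \cite{DW} that relate rowmotion to pop-stack sorting and to independent dominating sets. Defant and Williams conjectured that every semidistrim lattice is \emph{completely uniquely paired} \cite[Conjecture~11.4]{DW}. This means that rowmotion is the only bijection that satisfies both a maximality condition and the dual minimality condition. We prove the conjecture, and we show that the maximality condition alone suffices.

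\subsection{Further directions}
Section~\ref{sec:further} explains what our characterization does not cover and poses two questions.

\section{Background}

\subsection{Lattices}
If $y\lessdot x$, then $y$ is a \emph{lower cover} of $x$ and $x$ is an \emph{upper cover} of $y$. We also call the relation $y\lessdot x$ itself a \emph{cover}. The sets of join-irreducible and meet-irreducible elements of $L$ are $\J_L$ and $\M_L$. The lower cover of $j\in\J_L$ is $j_*$, and the upper cover of $m\in\M_L$ is $m^*$. A \emph{prime pair} is a pair $(j_0,m_0)$ with $L=[\hat0,m_0]\sqcup[j_0,\hat1]$.

A \emph{redundant lower triple} consists of three distinct lower covers $c,c',c''$ of one element such that $c\wedge c'\leq c''$. \emph{Redundant upper triples} are defined dually. Following McConville \cite{McC}, we call $L$ \emph{crosscut simplicial} if, whenever $u<v$, no proper subset of the atoms of $[u,v]$ has join $v$ in $[u,v]$.

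\subsection{Pairings and labels}
For $j\in\J_L$ and $m\in\M_L$, we use the double arrow of formal concept analysis \cite{GW}:
\[j\updownarrow m\quad\text{means}\quad j\not\leq m,\quad j_*\leq m,\quad j\leq m^*.\]
Equivalently, $m$ is maximal in $\{z:j\wedge z=j_*\}$ and $j$ is minimal in $\{z:m\vee z=m^*\}$. A \emph{pairing} is a bijection $\kappa\colon\J_L\to\M_L$ with $j\updownarrow\kappa(j)$ for all $j$ \cite[Lemma~3.3]{DW}. A lattice with exactly one pairing is \emph{uniquely paired}.

More generally, a \emph{prepairing} is any map $\kappa\colon\J_L\to L$ with $j\not\leq\kappa(j)$ for all $j$. Given a prepairing, we say that $j\in\J_L$ \emph{labels} a cover $y\lessdot x$ if $j\leq x$ and $y\leq\kappa(j)$. In that case
\[y\vee j=x\qquad\text{and}\qquad x\wedge\kappa(j)=y.\]
So distinct lower covers of an element share no label, and neither do distinct upper covers. The only possible label of $j_*\lessdot j$ is $j$. We call $\kappa$ \emph{total} if every cover has at least one label.

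Let $\D(x)$ be the set of all labels of covers $y\lessdot x$, and let $\U(x)$ be the set of all labels of covers $x\lessdot y$. The \emph{Galois graph} $G_L$ has vertex set $\J_L$, with an edge $j\to k$ when $j\neq k$ and $j\not\leq\kappa(k)$. Thus a set $I\subseteq\J_L$ is independent when $j\leq\kappa(k)$ for all distinct $j,k\in I$. We write $\Ind(G_L)$ for the collection of independent sets.

\subsection{Semidistrim lattices}
A uniquely paired lattice $L$ with pairing $\kappa$ is \emph{compatibly dismantlable} if $|L|=1$ or if it has a prime pair $(j_0,m_0)$ with the following property. Each of the two intervals $[u,v]=[\hat0,m_0]$ and $[u,v]=[j_0,\hat1]$ is compatibly dismantlable, the map $j\mapsto u\vee j$ is a bijection from $\{j\in\J_L:j\leq v,\ u\leq\kappa(j)\}$ to $\J_{[u,v]}$, and the pairing of $[u,v]$ sends $u\vee j$ to $v\wedge\kappa(j)$. In this case $\kappa$ is total \cite[Proposition~5.3]{DW}. If moreover all sets $\D(x)$ and $\U(x)$ are independent, then $L$ is \emph{semidistrim}. Semidistributive lattices and trim lattices are semidistrim \cite[Theorem~6.2]{DW}.

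\section{Weakly Semidistrim Lattices}\label{sec:weak}

\begin{definition}
A lattice is \emph{weakly semidistrim} if it has a total prepairing and has no redundant lower triple.
\end{definition}

\subsection{Labels}
The next proposition takes the place of dismantling. Its last two parts are analogues of \cite[Lemma~5.7]{DW}.

\begin{proposition}\label{prop:key}
Let $L$ be weakly semidistrim with total prepairing $\kappa$. For every $x\in L$, the following hold.
\begin{enumerate}[\upshape(1)]
\item Every label of a cover $c\lessdot x$ lies below all lower covers of $x$ other than $c$.
\item Every cover $c\lessdot x$ has exactly one label.
\item If $a$ and $b$ are distinct upper covers of an element $z$ with $a\vee b=x$, and if $s$ labels $z\lessdot a$, then $s\in\D(x)$ and $b\leq\kappa(s)$.
\item If $j\in\J_L$ and $(x\wedge\kappa(j))\vee j=x$, then $j\in\D(x)$.
\item If $j\in\J_L$ and $j\leq x$, then $x\wedge\kappa(j)$ has exactly one upper cover in $[\hat0,x]$, and $j$ labels that cover.
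\end{enumerate}
\end{proposition}

\begin{proof}
By induction, assume all five statements for the elements strictly below $x$. We prove them for $x$ in order.

\smallskip
(1) Let $j$ label $c\lessdot x$, and suppose $j\not\leq c''$ for some lower cover $c''\neq c$ of $x$. Then $x$ is not join-irreducible, so $j<x$, and $j\leq c'$ for some lower cover $c'$ of $x$. The elements $c,c',c''$ are distinct. Among all such pairs $(c',c'')$, choose one for which $z=c\wedge c'\wedge c''$ is maximal. Since there is no redundant lower triple, the three pairwise meets lie strictly above $z$. Choose upper covers $a,b',b''$ of $z$ with
\[a\leq c'\wedge c'',\qquad b'\leq c\wedge c',\qquad b''\leq c\wedge c''.\]
Then $a\not\leq c$, so $a$ differs from $b'$ and $b''$. Let $s$ label $z\lessdot a$, and note that $s\not\leq c$. Applying (3) to $a\vee b'\leq c'$ and to $a\vee b''\leq c''$ gives $b',b''\leq\kappa(s)$.

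Let $d$ be a lower cover of $x$ with $x\wedge\kappa(s)\leq d$, so that $b',b''\leq d$. Suppose $d\neq c$. If $j\leq d$, we may replace $(c',c'')$ by $(d,c'')$, and $c\wedge d\wedge c''\geq b''>z$. If $j\not\leq d$, we may replace it by $(c',d)$, and $c\wedge c'\wedge d\geq b'>z$. Both cases contradict the choice of $z$, so $d=c$.

Hence $y=c'\wedge\kappa(s)$ satisfies $y\leq c'\wedge c$. By (5) for $c'$, the only upper cover of $y$ in $[\hat0,c']$ is $y\vee s$, which is not below $c$. Therefore $y=c'\wedge c=c'\wedge\kappa(j)$. Using (5) for $c'$ again, we see that both $s$ and $j$ label $y\lessdot y\vee s$. By (2) for $y\vee s$, we get $j=s\leq c''$, a contradiction.

\smallskip
(2) Let $j$ and $k$ label $c\lessdot x$. If $x$ is join-irreducible, then $j=k=x$. Otherwise, choose another lower cover $c'$ of $x$. By (1), we have $j,k\leq c'$, and $c'\wedge\kappa(j)=c'\wedge c=c'\wedge\kappa(k)$. By (5) for $c'$, the elements $j$ and $k$ label the same cover in $[\hat0,c']$, so $j=k$ by induction.

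\smallskip
(3) Choose lower covers $c\geq a$ and $d\geq b$ of $x$. Then $a\not\leq d$ and $b\not\leq c$. Suppose $c\wedge d>z$. Choose $e$ with $z\lessdot e\leq c\wedge d$, and let $p$ label $z\lessdot e$. We have $e\neq a,b$. Applying (3) to $e\vee a\leq c$ and to $e\vee b\leq d$ gives $a,b\leq\kappa(p)$. Then $p\leq x\leq\kappa(p)$, which is impossible. So $c\wedge d=z$.

Let $k$ label $d\lessdot x$. Then $k\leq c$ by (1), and $c\wedge\kappa(k)=c\wedge d=z$. By (5) for $c$, the element $k$ labels $z\lessdot a$, so $k=s$. Thus $s\in\D(x)$ and $b\leq d\leq\kappa(s)$.

\smallskip
(4) Put $u=x\wedge\kappa(j)$. Since $\kappa$ is total, $j$ labels $j_*\lessdot j$, and so $j_*\leq u$. We may therefore choose $z$ maximal subject to $z\leq u$ and $j\in\U(z)$. Suppose $z<u$, and choose $b$ with $z\lessdot b\leq u$. The upper covers $z\vee j$ and $b$ of $z$ are distinct, and their join $x'$ is at most $x$. By (3), we have $j\in\D(x')$. Then $z'=x'\wedge\kappa(j)$ satisfies $j\in\U(z')$ and $z<b\leq z'\leq u$, contrary to the choice of $z$. So $z=u$, and $j$ labels $u\lessdot u\vee j=x$.

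\smallskip
(5) Put $u=x\wedge\kappa(j)$ and $a=u\vee j\leq x$. Since $a\wedge\kappa(j)=u$, statement (4) for $a$ shows that $j$ labels $u\lessdot a$. Any other upper cover $b\leq x$ of $u$ would satisfy $b\leq\kappa(j)$ by (3), which gives the contradiction $b\leq u$.
\end{proof}

\begin{corollary}\label{cor:pairing}
A total prepairing $\kappa$ on a weakly semidistrim lattice $L$ is a pairing, and all sets $\D(x)$ and $\U(x)$ are independent. The dual of $L$ is weakly semidistrim with total pairing $\kappa^{-1}$.
\end{corollary}

\begin{proof}
Parts (1) and (2) of Proposition~\ref{prop:key} give the independence of $\D(x)$, and parts (2) and (3) give that of $\U(x)$. Part (5) with $x=\hat1$ shows that $\kappa(j)\in\M_L$ and that $j$ labels $\kappa(j)\lessdot\kappa(j)^*$. Hence $\kappa$ is injective by (2). Since $j$ also labels $j_*\lessdot j$, we have $j\updownarrow\kappa(j)$. If $m\in\M_L$ and $j$ labels $m\lessdot m^*$, then $\kappa(j)$ is above $m$ but not above $m^*$, so $\kappa(j)=m$. Thus $\kappa$ is a pairing, and $\kappa^{-1}$ is a total pairing on the dual.

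Finally, let $a,a',a''$ be distinct upper covers of $z$, and let $s$ label $z\lessdot a''$. By (3), we have $a\vee a'\leq\kappa(s)$, so $a''\not\leq a\vee a'$. Hence $L$ has no redundant upper triple.
\end{proof}

Passing to the dual reverses the edges of the Galois graph and, after identifying $j$ with $\kappa(j)$, exchanges $\D$ and $\U$.

\subsection{Independent sets}

\begin{theorem}\label{thm:bijection}
If $L$ is weakly semidistrim, then $\D$ and $\U$ are bijections from $L$ to $\Ind(G_L)$. Their inverses are $I\mapsto\bigvee I$ and $I\mapsto\bigwedge\kappa(I)$, respectively.
\end{theorem}

\begin{proof}
By duality, it suffices to treat $\D$. The element $\bigvee\D(x)$ lies below $x$ but below no lower cover of $x$, so it equals $x$. Now let $I$ be independent, and put $x=\bigvee I$. For $j\in I$, the element $x\wedge\kappa(j)$ lies above all of $I\setminus\{j\}$, so its join with $j$ is $x$. Hence $I\subseteq\D(x)$ by Proposition~\ref{prop:key}(4). If there were some $k\in\D(x)\setminus I$, the independence of $\D(x)$ would give $k\leq x=\bigvee I\leq\kappa(k)$. So $\D(x)=I$.
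\end{proof}

We can now state our main theorem.

\begin{theorem}\label{thm:main}
Let $\kappa$ be a total pairing on a lattice $L$. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $L$ has no redundant lower triple; that is, $L$ is weakly semidistrim.
\item $L$ has no redundant upper triple.
\item $L$ is crosscut simplicial.
\item Every set $\D(x)$ is independent.
\item Every set $\U(x)$ is independent.
\item $\D$ and $\U$ are bijections from $L$ to $\Ind(G_L)$.
\end{enumerate}
In particular, semidistrim lattices are weakly semidistrim.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:bijection} gives (a)$\Rightarrow$(f), and (f) implies (d) and (e). Assume (d), and let $c,c',c''$ be distinct lower covers of $x$. A label of $c''\lessdot x$ is nonadjacent to the labels of the other two covers, so it lies below $c\wedge c'$. It does not lie below $c''$, so (a) holds.

Assume (e), and let $s$ label a cover $u\lessdot a$. Then $\kappa(s)$ lies above $u$ and all its other upper covers, but not above $a$. This gives (c). If $a,a',a''$ form a redundant upper triple over $z$, then $[z,a\vee a']$ violates (c), so (c)$\Rightarrow$(b). Finally, (b) implies that the dual of $L$ is weakly semidistrim with total pairing $\kappa^{-1}$, so (a) follows from Corollary~\ref{cor:pairing}.
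\end{proof}

\begin{remark}
Both conditions in the definition are needed. The five-element lattice with three atoms has a total pairing and a redundant lower triple. Inserting one element into an edge between an atom and a coatom of the Boolean lattice of rank $3$ gives a lattice with no redundant triple whose unique pairing is not total.
\end{remark}

The crosscut complex of an interval in a crosscut simplicial lattice is a simplex or the boundary of a simplex. As in \cite{McC,DW}, the crosscut theorem \cite[Theorem~10.8]{Bjo} therefore gives the following.

\begin{corollary}
Let $u<v$ in a weakly semidistrim lattice, and suppose $[u,v]$ has $r$ atoms. The order complex of the open interval $(u,v)$ is homotopy equivalent to the sphere $S^{r-2}$ if the join of these atoms is $v$, and it is contractible otherwise.
\end{corollary}

\subsection{Cells and ladders}

\begin{lemma}\label{lem:face}
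Let $L$ be weakly semidistrim, let $S\subseteq\D(x)$, and put $z=x\wedge\bigwedge\kappa(S)$. Within $[z,x]$, the set of labels of the lower covers of $x$ and the set of labels of the upper covers of $z$ are both $S$. Moreover, $x=z\vee\bigvee S$.
\end{lemma}

\begin{proof}
Every $k\in\D(x)\setminus S$ lies below $z$ by independence. This proves the claim about lower covers, and it gives $z\vee\bigvee S\geq\bigvee\D(x)=x$. For $j\in S$, we have $z\vee j\leq x\wedge\bigwedge\kappa(S\setminus\{j\})$, so $(z\vee j)\wedge\kappa(j)=z$. By Proposition~\ref{prop:key}(4), $j$ labels $z\lessdot z\vee j$. If $k\in\U(z)\setminus S$ satisfied $k\leq x$, the independence of $\U(z)$ would give $k\leq x\wedge\bigwedge\kappa(S)=z$, which is impossible.
\end{proof}

A \emph{cell} is an interval $[z,x]$ with exactly two atoms $a,b$ and exactly two coatoms $c\geq a$ and $d\geq b$, such that $a\vee b=x$ and $c\wedge d=z$. We say that $z\lessdot a$ \emph{slides up} to $d\lessdot x$, that $z\lessdot b$ slides up to $c\lessdot x$, and that the reverse moves \emph{slide down}. A \emph{ladder} is a class of the equivalence relation on covers generated by slides. Such moves are familiar for polygonal and semidistributive lattices \cite{Rea,San}.

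\begin{proposition}\label{prop:ladder}
In a weakly semidistrim lattice, any two distinct upper covers of an element are the atoms of a cell, and any two distinct lower covers of an element are the coatoms of a cell. Two covers have the same label if and only if they lie in the same ladder. Consequently, the total prepairing is unique.
\end{proposition}

\begin{proof}
The first statement is the case $|S|=2$ of Lemma~\ref{lem:face} and its dual. In a cell as above, the lemma shows that the label of $d\lessdot x$ labels $z\lessdot a$ or $z\lessdot b$. It is not below $d$, so it labels $z\lessdot a$. Thus slides preserve labels.

A cover can slide down unless its top is join-irreducible, so every cover labeled $j$ eventually slides down to $j_*\lessdot j$. Dually, it slides up to $\kappa(j)\lessdot\kappa(j)^*$, which is the only cover labeled $j$ whose bottom is meet-irreducible. Hence the ladders are the label classes, and they determine $\kappa$.
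\end{proof}

From now on, $\kappa_L$ denotes the total pairing of a weakly semidistrim lattice $L$. We drop the subscript when $L$ is clear.

\section{Intervals, Quotients, and Subdirect Products}\label{sec:closure}

\subsection{Intervals}

\begin{theorem}\label{thm:interval}
Let $[u,v]$ be an interval in a weakly semidistrim lattice $L$, and let $V=\{j\in\J_L:j\leq v,\ u\leq\kappa_L(j)\}$. Then $[u,v]$ is weakly semidistrim. The map $j\mapsto u\vee j$ is an isomorphism from the subgraph of $G_L$ induced on $V$ to $G_{[u,v]}$, it carries labels to labels, and
\[\kappa_{[u,v]}(u\vee j)=v\wedge\kappa_L(j).\]
\end{theorem}

\begin{proof}
Let $j\in V$ and $x=u\vee j$. Since $u\leq x\wedge\kappa(j)$, Proposition~\ref{prop:key}(4) shows that $j$ labels a cover $y\lessdot x$ with $y\geq u$. The other lower covers of $x$ are above $j$, so they are not above $u$. Hence $x\in\J_{[u,v]}$, and $j$ is recovered as the label of its lower cover in $[u,v]$. Conversely, let $x\in\J_{[u,v]}$ have lower cover $y$ in $[u,v]$, and let $j$ label $y\lessdot x$. Then $j\in V$, and $u\vee j$ lies below $x$ but not below $y$. So $u\vee j=x$, and the map is a bijection.

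For $j,k\in V$, we have $j\leq\kappa(k)$ if and only if $u\vee j\leq v\wedge\kappa(k)$. The displayed formula therefore defines a prepairing with the stated Galois graph. If $j$ labels a cover inside $[u,v]$, then $j\in V$ and $u\vee j$ labels that cover in $[u,v]$, so this prepairing is total. A redundant triple of $[u,v]$ would be one of $L$.
\end{proof}

\subsection{Quotients}
Let $\pi\colon L\to L'$ be a surjective lattice homomorphism. Its fibers are intervals. We say that $\pi$ \emph{contracts} $y\lessdot x$ if $\pi(y)=\pi(x)$, and that it contracts $j\in\J_L$ if it contracts $j_*\lessdot j$. We use the following standard facts and their duals (see \cite[Section~9-5]{Rea}).
\begin{enumerate}[(Q1)]
\item An uncontracted cover is mapped to a cover. If $x$ is the minimum of its fiber, then every lower cover of $\pi(x)$ is the image of a lower cover of $x$.
\item The uncontracted join-irreducible elements are mapped bijectively onto $\J_{L'}$. Each such $j$ is the minimum of its fiber, so $j\leq y$ if and only if $\pi(j)\leq\pi(y)$.
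\item If $j\wedge y=j_*$ and $j\vee y=x$, then $j$ is contracted if and only if $\pi(y)=\pi(x)$.
\item A cover contracted by the join of two congruences is contracted by one of them.
\end{enumerate}
By (Q3), a cover in a weakly semidistrim lattice is contracted exactly when its label is.

\begin{theorem}\label{thm:quotient}
If $L$ is weakly semidistrim, then so is $L'$, and $\kappa_{L'}(\pi(j))=\pi(\kappa_L(j))$ for every uncontracted $j\in\J_L$. The graph $G_{L'}$ is isomorphic to the subgraph of $G_L$ induced on the uncontracted vertices.
\end{theorem}

\begin{proof}
By (Q2), the formula defines a prepairing on $L'$ with the stated Galois graph. Let $x$ be the minimum of its fiber. By (Q1), each lower cover of $\pi(x)$ has the form $\pi(c)$ with $c\lessdot x$. The label $j$ of $c\lessdot x$ is uncontracted, and $\pi(j)$ labels $\pi(c)\lessdot\pi(x)$. By Proposition~\ref{prop:key}(1), $\pi(j)$ lies below all other lower covers of $\pi(x)$. Hence $L'$ has no redundant lower triple.
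\end{proof}

\subsection{Subdirect products}
A lattice $L$ is a \emph{subdirect product} of $L_1,\ldots,L_r$ if there are surjective homomorphisms $\pi_i\colon L\to L_i$ that together separate the elements of $L$. The direct product is an example.

\begin{theorem}\label{thm:subdirect}
A subdirect product of weakly semidistrim lattices is weakly semidistrim.
\end{theorem}

\begin{proof}
Given $j\in\J_L$, choose $\pi_i$ that does not contract $j$, and let $\kappa(j)$ be the maximum of the fiber of $\pi_i$ over $\kappa_{L_i}(\pi_i(j))$. Then $j\not\leq\kappa(j)$.

We claim that $\kappa(j)$ does not depend on $i$. Suppose that neither $\pi_1$ nor $\pi_2$ contracts $j$. Let $\rho\colon L\to K$ be the quotient by the join of their kernels, and write $\rho=\rho_i\circ\pi_i$ for $i=1,2$. By (Q4), $\rho$ does not contract $j$. By Theorem~\ref{thm:quotient}, $K$ is weakly semidistrim, and $\rho_i$ sends $\kappa_{L_i}(\pi_i(j))$ to $\kappa_K(\rho(j))$. Here we use the uniqueness of $\kappa_K$. The element $\kappa_{L_i}(\pi_i(j))$ is meet-irreducible and its upper cover is not contracted by $\rho_i$, so it is the maximum of its $\rho_i$-fiber. Both choices of $i$ therefore give the maximum of the fiber of $\rho$ over $\kappa_K(\rho(j))$. This proves the claim.

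Now let $c\lessdot x$, and choose $\pi_i$ that does not contract this cover. The label of $\pi_i(c)\lessdot\pi_i(x)$ is $\pi_i(j)$ for some $j\in\J_L$ that $\pi_i$ does not contract. Then $j\leq x$ by (Q2), and $c\leq\kappa(j)$ because $\kappa(j)$ is the maximum of its fiber. So $\kappa$ is total. If $c'$ is another lower cover of $x$, then $c\vee c'=x$, so $\pi_i(c')$ is either $\pi_i(x)$ or a lower cover of it other than $\pi_i(c)$. In both cases $\pi_i(j)\leq\pi_i(c')$, so $j\leq c'$. This excludes redundant lower triples.
\end{proof}

\section{Characterizations without Pairings}\label{sec:intrinsic}

\subsection{Local criteria}

\begin{theorem}\label{thm:local}
The following are equivalent for a lattice $L$.
\begin{enumerate}[\upshape(a)]
\item $L$ is weakly semidistrim.
\item Any two distinct upper covers of an element are the atoms of a cell, and dually. Moreover, each ladder contains exactly one cover of the form $j_*\lessdot j$ and exactly one of the form $m\lessdot m^*$.
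\item For all upper covers $a,b,b'$ of an element $z$, not necessarily distinct, the interval $[z,a\vee b\vee b']$ is weakly semidistrim, and dually.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:interval} gives (a)$\Rightarrow$(c).

Assume (c). A cell of an interval is a cell of $L$, so Proposition~\ref{prop:ladder} gives the first sentence of (b). Suppose $z\lessdot a$ slides up through two cells, whose other atoms are $b$ and $b'$. The two resulting covers lie in one ladder of the weakly semidistrim lattice $[z,a\vee b\vee b']$, so further upward slides take both to the same cover. Thus sliding up is locally confluent, and it clearly terminates. By Newman's lemma \cite{New}, each class of the equivalence relation generated by such a relation has exactly one terminal element. The terminal covers are those of the form $m\lessdot m^*$. The dual argument completes the proof of (b).

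Assume (b). Put $\kappa(j)=m$ when $j_*\lessdot j$ and $m\lessdot m^*$ lie in the same ladder. Every cover $y\lessdot x$ of that ladder slides down to the former and up to the latter, so $j\leq x$ and $y\leq m$. A slide from $z\lessdot a$ to $d\lessdot x$ satisfies $a\wedge d=z$, so it preserves the property that $j$ is below the top of the cover but not below its bottom. Hence $j\not\leq m$, and $\kappa$ is a total prepairing. There is no redundant lower triple because a cell has only two coatoms.
\end{proof}

\begin{corollary}\label{cor:degree}
A lattice in which every element has at most two upper covers and at most two lower covers is weakly semidistrim.
\end{corollary}

\begin{proof}
Let $a,b$ be distinct upper covers of $z$, and choose lower covers $c\geq a$ and $d\geq b$ of $a\vee b$. Then $c\neq d$. The element $c\wedge d$ is above neither $a$ nor $b$, so it equals $z$. Thus $[z,a\vee b]$ is a cell, and the dual statement holds too. Each cover slides up in at most one way and down in at most one way, so ladders are paths. Condition (b) of Theorem~\ref{thm:local} follows.
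\end{proof}

\subsection{Arbitrary labelings}
The next notion is a hereditary version of the descriptive labelings of \cite{TW}. A labeling of the covers of $L$ by an arbitrary set is \emph{hereditarily descriptive} if:
\begin{itemize}
\item covers $y\lessdot x$ and $y'\lessdot x'$ with $x\leq y'$ have different labels;
\item for every interval $K$, the downward and upward label sets computed within $K$ give bijections from $K$ onto one and the same abstract simplicial complex $\Delta_K$.
\end{itemize}

\begin{theorem}\label{thm:maximal}
A lattice has a hereditarily descriptive labeling if and only if it is weakly semidistrim. Up to renaming the labels, the labeling is then the one given by $\kappa_L$.
\end{theorem}

\begin{proof}
The labeling of a weakly semidistrim lattice has the first property because $j\not\leq\kappa(j)$. It has the second by Theorems~\ref{thm:bijection} and~\ref{thm:interval}.

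Conversely, take a hereditarily descriptive labeling. For each label $t$ that occurs, let $j_t$ be the unique element of $L$ with downward label set $\{t\}$, and let $m_t$ be the unique element with upward label set $\{t\}$. The first property gives $j_t\not\leq m_t$. If $y\lessdot x$ has label $t$, then $\{t\}\in\Delta_{[\hat0,x]}$, so $j_t\leq x$. Dually, $y\leq m_t$, and hence $y=x\wedge m_t$. Distinct lower covers of an element therefore have distinct labels. It follows that $t\mapsto j_t$ is a bijection onto $\J_L$, and that $j_t\mapsto m_t$ is a total prepairing for which $j_t$ labels every cover with label $t$.

Suppose $c,c',c''$ are distinct lower covers of $x$ with $c\wedge c'\leq c''$. Let their labels be $t,t',t''$, and put $K=[c\wedge c',x]$. Both $\{t,t'\}$ and $\{t,t',t''\}$ are faces of $\Delta_K$, so they are the upward label sets in $K$ of two different elements. Both elements lie below $x\wedge m_t\wedge m_{t'}=c\wedge c'$, which is the minimum of $K$. This is a contradiction. So $L$ is weakly semidistrim, and the last claim follows from Proposition~\ref{prop:ladder}.
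\end{proof}

\section{Comparison with Semidistrim Lattices}\label{sec:compare}

For a weakly semidistrim lattice $L$, let $H_L$ be the directed graph on $\J_L$ with an edge $j\Rightarrow k$ whenever $j\neq k$ and $j\updownarrow\kappa_L(k)$.

\begin{lemma}\label{lem:acyclic}
A weakly semidistrim lattice $L$ is uniquely paired if and only if $H_L$ is acyclic. Uniquely paired weakly semidistrim lattices are closed under intervals, quotients, and subdirect products.
\end{lemma}

\begin{proof}
The pairings of $L$ are the maps $\kappa_L\circ\sigma$, where $\sigma$ is a permutation of $\J_L$ whose nontrivial cycles are cycles of $H_L$. This proves the first statement.

In the notation of Theorem~\ref{thm:interval}, suppose $j,k\in V$ and $u\vee j\updownarrow v\wedge\kappa(k)$ in $[u,v]$. Then $j\not\leq\kappa(k)$. The lower cover of $u\vee j$ in $[u,v]$ is $(u\vee j)\wedge\kappa(j)\geq j_*$, so $j_*\leq\kappa(k)$. Dually, $j\leq\kappa(k)^*$. Hence $H_{[u,v]}$ embeds in $H_L$.

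Let $\pi\colon L\to L'$ be a surjective homomorphism. By (Q3), the two ends of an edge of $H_L$ are both contracted or both uncontracted. By (Q2) and its dual, $H_{L'}$ is isomorphic to the subgraph of $H_L$ induced on the uncontracted vertices. So cycles of $H_{L'}$ lift to $H_L$, and a cycle of $H_L$ survives in every quotient that leaves one of its vertices uncontracted.
\end{proof}

\begin{theorem}\label{thm:semidistrim}
A lattice is semidistrim if and only if it is weakly semidistrim, it is uniquely paired, and each of its intervals with more than one element has a prime pair.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:main} and the fact that intervals of semidistrim lattices are semidistrim \cite[Theorem~7.8]{DW}. Conversely, the three conditions pass to intervals by Theorem~\ref{thm:interval} and Lemma~\ref{lem:acyclic}. By induction, the two intervals given by a prime pair are compatibly dismantlable. Theorem~\ref{thm:interval} supplies the compatibility conditions, and Corollary~\ref{cor:pairing} gives the independence of the label sets.
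\end{proof}

In particular, a quotient of a semidistrim lattice is always weakly semidistrim and uniquely paired. We also obtain a strengthening of \cite[Theorem~7.3]{DW}.

\begin{corollary}
A subdirect product of semidistrim lattices is semidistrim.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:subdirect} and Lemma~\ref{lem:acyclic}, only the prime pairs need to be found. If $u<v$, then $\pi_i(u)<\pi_i(v)$ for some $i$, and $\pi_i$ maps $[u,v]$ onto $[\pi_i(u),\pi_i(v)]$. Having a prime pair is equivalent to having a homomorphism onto the two-element chain. The image has such a homomorphism, so $[u,v]$ has one too.
\end{proof}

Neither of the two extra conditions in Theorem~\ref{thm:semidistrim} is automatic.

\begin{example}
A lattice with $17$ elements and no prime pair is displayed in \cite[Section~11.3]{DW}. Each of its elements has at most two upper covers and at most two lower covers. It is therefore weakly semidistrim by Corollary~\ref{cor:degree}, although it is not semidistrim.
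\end{example}

\begin{example}\label{ex:two}
We write $yx$ for a cover $y\lessdot x$. Let $T$ be the lattice on $\{0,1,\ldots,8\}$ with covers
\[01,\ 02,\ 13,\ 15,\ 24,\ 34,\ 37,\ 46,\ 56,\ 68,\ 78,\]
and let $T'=\{0',\ldots,8'\}$ be a copy of $T$. Define $f\colon T\to T'$ by
\[f(0)=f(1)=0',\quad f(5)=3',\quad f(2)=f(3)=f(4)=5',\quad f(6)=f(7)=f(8)=6'.\]
Then $f(x)$ is the join of $3'$ (included if $x\not\leq4$) and $5'$ (included if $x\not\leq5$), so $f$ preserves joins. Order $L=T\sqcup T'$ by keeping the orders of $T$ and $T'$ and declaring, for $x\in T$ and $y\in T'$, that $x\leq y$ when $f(x)\leq y$. This is a lattice, with $x\vee y=f(x)\vee y$ for such $x$ and $y$. It has four covers from $T$ to $T'$. The following table gives a total prepairing and lists all $26$ covers.
\[\begin{array}{c|c|l}
j&\kappa(j)&\text{covers labeled } j\\\hline
1&2&01,\ 24\\
2&7&02,\ 34,\ 78\\
3&4'&13,\ 56,\ 1'5',\ 4'6'\\
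5&5'&15,\ 46,\ 1'3',\ 5'6'\\
7&6&37,\ 68\\
0'&8&10',\ 53',\ 45',\ 86'\\
1'&2'&0'1',\ 2'4'\\
2'&7'&0'2',\ 3'4',\ 7'8'\\
7'&6'&3'7',\ 6'8'
\end{array}\]
Only $6'$ has three lower covers, namely $4'$, $5'$, and $8$. We have
\[4'\wedge5'=1'\not\leq8,\qquad 4'\wedge8=5\not\leq5',\qquad 5'\wedge8=4\not\leq4',\]
so $L$ is weakly semidistrim. On the other hand, $5\updownarrow7$, $2\updownarrow4'$, $3\updownarrow7'$, and $2'\updownarrow5'$. Thus $H_L$ contains the cycle $5\Rightarrow2\Rightarrow3\Rightarrow2'\Rightarrow5$, and $L$ is not uniquely paired. By Lemma~\ref{lem:acyclic}, $L$ cannot be obtained from semidistrim lattices by any sequence of intervals, quotients, and subdirect products.
\end{example}

\section{Pop-Stack Sorting and Rowmotion}\label{sec:row}

The \emph{pop-stack sorting operator} $\popdown$ sends $x$ to the meet of $x$ and its lower covers, and $\popup$ is defined dually. Put
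\[\Upsilon^\downarrow(x)=\{z:x\wedge z=\popdown(x)\}\qquad\text{and}\qquad\Upsilon^\uparrow(x)=\{z:x\vee z=\popup(x)\}.\]
On a weakly semidistrim lattice, Theorem~\ref{thm:bijection} lets us define \emph{rowmotion} as the bijection $\row$ satisfying $\U(\row(x))=\D(x)$. Explicitly, $\row(x)=\bigwedge\kappa(\D(x))$ and $\row^{-1}(x)=\bigvee\U(x)$.

\subsection{Basic properties}
The next theorem extends \cite[Theorems~9.1, 9.3, and~9.13]{DW}. Recall that the independent dominating sets of a graph are its maximal independent sets.

\begin{theorem}\label{thm:row}
Let $L$ be weakly semidistrim. For every $x\in L$, we have
\[\row(x)\in\max\Upsilon^\downarrow(x)\qquad\text{and}\qquad\row^{-1}(x)\in\min\Upsilon^\uparrow(x).\]
Each of the sets $\{x:\row(x)\leq x\}$, $\popdown(L)$, and $\popup(L)$ is in bijection with the set of maximal independent sets of $G_L$.
\end{theorem}

\begin{proof}
By duality, we need only prove the statements that involve $\row$ and $\popdown$. The lower covers of $x$ are the elements $x\wedge\kappa(j)$ with $j\in\D(x)$, so $\popdown(x)=x\wedge\row(x)$. Any $z>\row(x)$ lies above some $j\in\U(\row(x))=\D(x)$. Then $j\leq x\wedge z$ but $j\not\leq\popdown(x)$, so $z\notin\Upsilon^\downarrow(x)$.

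Lemma~\ref{lem:face} gives $\D(x)\subseteq\U(\popdown(x))$. If $\D(x)$ is a maximal independent set, then equality holds, so $\row(x)=\popdown(x)\leq x$. If it is not maximal, then some $j$ satisfies $j\leq\row(x)$ and $x\leq\kappa(j)$, so $\row(x)\not\leq x$.

Finally, we show that $\popdown(L)=\{\row(y):\row(y)\leq y\}$. If $\row(y)\leq y$, then $\row(y)=\popdown(y)$. Conversely, if $z=\popdown(x)$, then $\row^{-1}(z)=\bigvee\U(z)\geq\bigvee\D(x)=x\geq z$.
\end{proof}

\subsection{Completely uniquely paired lattices}
A lattice is \emph{completely uniquely paired} \cite[Definition~11.3]{DW} if there is exactly one bijection $\lambda\colon L\to L$ with $\lambda(x)\in\max\Upsilon^\downarrow(x)$ and $\lambda^{-1}(x)\in\min\Upsilon^\uparrow(x)$ for all $x$.

\begin{lemma}\label{lem:injection}
Let $L$ be weakly semidistrim, and let $y\in\max\Upsilon^\downarrow(x)$. There is an injection $\varphi\colon\U(y)\to\D(x)$ such that $\varphi(k)\updownarrow\kappa(k)$ for all $k\in\U(y)$.
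\end{lemma}

\begin{proof}
Put $p=\popdown(x)=x\wedge y$. By Lemma~\ref{lem:face}, the atoms of $[p,x]$ are the elements $p\vee j$ with $j\in\D(x)$. Let $k\in\U(y)$. The maximality of $y$ gives $x\wedge(y\vee k)>p$, so we can choose $j=\varphi(k)\in\D(x)$ with $j\leq y\vee k$. Since $j\leq x$ and $j\not\leq p$, we have $j\not\leq y$. Hence $y\vee j=y\vee k$, which shows that $\varphi$ is injective.

Because $y\leq\kappa(k)$, the same equality gives $j\not\leq\kappa(k)$ and $j\leq y\vee k\leq\kappa(k)^*$. Finally,
\[j_*\leq(p\vee j)\wedge\kappa(j)=p\leq y\leq\kappa(k).\qedhere\]
\end{proof}

\begin{theorem}\label{thm:complete}
The following are equivalent for a weakly semidistrim lattice $L$.
\begin{enumerate}[\upshape(a)]
\item $L$ is uniquely paired.
\item Rowmotion is the only bijection $\lambda\colon L\to L$ with $\lambda(x)\in\max\Upsilon^\downarrow(x)$ for all $x$.
\item $L$ is completely uniquely paired.
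\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). By Lemma~\ref{lem:acyclic}, there are positive weights $w(j)$ on $\J_L$ such that $w(j)>w(k)$ whenever $j\Rightarrow k$. Write $w(I)=\sum_{j\in I}w(j)$. Let $\lambda$ be a bijection as in (b). Lemma~\ref{lem:injection} gives
\[w(\U(\lambda(x)))\leq w(\D(x))\]
for every $x$. Equality forces $\varphi$ to be surjective and to fix every element, so it forces $\U(\lambda(x))=\D(x)$. Now sum over $x\in L$. By Theorem~\ref{thm:bijection}, both sides sum to $\sum_{I\in\Ind(G_L)}w(I)$. Hence equality holds for every $x$, and $\lambda=\row$. This proves (b).

Theorem~\ref{thm:row} gives (b)$\Rightarrow$(c).

Finally, suppose $L$ has a pairing $\kappa'\neq\kappa_L$. Rowmotion restricts to $\kappa_L$ on $\J_L$, so the map $\lambda$ that equals $\kappa'$ on $\J_L$ and $\row$ elsewhere is a bijection. For $j\in\J_L$ and $m\in\M_L$, the relation $j\updownarrow m$ says precisely that $m\in\max\Upsilon^\downarrow(j)$ and $j\in\min\Upsilon^\uparrow(m)$. So $\lambda$ and $\row$ are two different bijections satisfying both conditions, and (c) fails.
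\end{proof}

Semidistrim lattices are uniquely paired by definition, so we obtain \cite[Conjecture~11.4]{DW}.

\begin{corollary}
Every semidistrim lattice is completely uniquely paired.
\end{corollary}

Example~\ref{ex:two} shows that the conclusion can fail for weakly semidistrim lattices that are not uniquely paired.

\section{Further Directions}\label{sec:further}

Theorems~\ref{thm:main} and~\ref{thm:maximal} concern bijections given by the labels of covers. They do not characterize the lattices for which only the map $I\mapsto\bigvee I$ from $\Ind(G_L)$ to $L$ is bijective. The example in \cite[Remark~6.5]{DW} has this weaker property, but it contains a redundant triple.

\begin{question}
Suppose that $L$ is uniquely paired, that it has no redundant upper or lower triple, and that $I\mapsto\bigvee I$ is a bijection from $\Ind(G_L)$ to $L$. Must $L$ be weakly semidistrim?
\end{question}

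The lattice in Example~\ref{ex:two} is not a quotient of a semidistrim lattice, and the obstruction is its second pairing. We do not know whether there is any other obstruction.

\begin{question}
Is every uniquely paired weakly semidistrim lattice a quotient of a semidistrim lattice?
\end{question}

\begin{thebibliography}{DJM$^+$25}

\bibitem[Bar19]{Bar} E.~Barnard, \emph{The canonical join complex}, Electron. J. Combin. \textbf{26} (2019), Paper~1.24.

\bibitem[Bj\"o95]{Bjo} A.~Bj\"orner, \emph{Topological methods}, Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem[DJM$^+$25]{Ech} C.~Defant, Y.~Jiang, R.~Marczinzik, A.~Segovia, D.~E. Speyer, H.~Thomas, and N.~Williams, \emph{Rowmotion and echelonmotion}, arXiv:2507.18230.

\bibitem[DW23]{DW} C.~Defant and N.~Williams, \emph{Semidistrim lattices}, Forum Math. Sigma \textbf{11} (2023), e50; arXiv:2111.08122.

\bibitem[GW99]{GW} B.~Ganter and R.~Wille, \emph{Formal Concept Analysis: Mathematical Foundations}, Springer, 1999.

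\bibitem[McC17]{McC} T.~McConville, \emph{Crosscut-simplicial lattices}, Order \textbf{34} (2017), 465--477.

\bibitem[New42]{New} M.~H.~A. Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. \textbf{43} (1942), 223--243.

\bibitem[Rea16]{Rea} N.~Reading, \emph{Lattice theory of the poset of regions}, Lattice Theory: Special Topics and Applications, vol.~2, Birkh\"auser, 2016, 399--487.

\bibitem[San10]{San} L.~Santocanale, \emph{Derived semidistributive lattices}, Algebra Universalis \textbf{63} (2010), 101--130.

\bibitem[TW19]{TW} H.~Thomas and N.~Williams, \emph{Rowmotion in slow motion}, Proc. Lond. Math. Soc. \textbf{119} (2019), 1149--1178.

\end{thebibliography}

\end{document}
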